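\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tV}{\widetilde V}
\newcommand{\tM}{\widetilde M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
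\DeclareMathOperator{\tr}{tr}

\title{Rigidity of foliated centralizers without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homeomorphisms of a regular cover which commute with the lift of a contact Anosov flow and preserve its stable and unstable foliations. With no bunching assumption, we prove that they form a Lie group, and that this group is discrete modulo the flow unless the Anosov splitting is smooth. For the geodesic flow on the universal cover of a closed negatively curved manifold $M$, we deduce that either $M$ is locally symmetric or the group, modulo the flow, contains $\pi_1(M)$ with finite index. This removes the pinching hypothesis from a theorem of Mitsutani, extends it to continuous symmetries and to all contact Anosov flows, and answers his question on hidden symmetries.
\end{abstract}

\maketitle

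\section{Introduction}

Locally symmetric spaces can often be recognized by the symmetries of their covers. Eberlein \cite{eb} showed that a closed negatively curved manifold is locally symmetric as soon as its universal cover has a non-discrete isometry group, and Farb and Weinberger \cite{fw} developed this into a structure theory for aspherical manifolds. Mitsutani \cite{mit} found a dynamical counterpart, in which isometries are replaced by symmetries of the geodesic flow. His theorem needs a pinching condition on the curvature. We show that the contact form alone is enough.

Throughout, $V$ is a closed connected manifold of dimension $2m+1\geq3$ with a $C^\infty$ contact form $\lambda$. We assume that the flow $\varphi^t$ of the Reeb field $X$ is \textit{Anosov}: there are an invariant splitting $TV=E^s\oplus\R X\oplus E^u$ and constants $C,\chi>0$ with
\[
\|D\varphi^t|_{E^s}\|\leq Ce^{-\chi t},\qquad \|D\varphi^{-t}|_{E^u}\|\leq Ce^{-\chi t}\qquad(t\geq0).
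\]
The stable and unstable foliations are denoted by $W^s$ and $W^u$. We fix a connected regular cover $\tV\to V$ with deck group $\Gamma$, and use the same symbols for objects on $V$ and for their lifts. The main example is the geodesic flow of a closed negatively curved manifold $M$, with $V=SM$, $\tV=S\tM$ and $\Gamma=\pi_1(M)$.

The full centralizer of the flow on $S\tM$ is always infinite-dimensional \cite{mit}, so one asks that the foliations be preserved as well. The following is Mitsutani's definition, except that we require no differentiability.

\begin{definition}
The \emph{foliated centralizer} $G$ is the group of homeomorphisms $\psi$ of $\tV$ such that
\begin{enumerate}
\item[(a)] $\psi\circ\varphi^t=\varphi^t\circ\psi$ for all $t\in\R$;
\item[(b)] $\psi(W^s(p))=W^s(\psi p)$ and $\psi(W^u(p))=W^u(\psi p)$ for all $p\in\tV$.
\end{enumerate}
It carries the compact-open topology. The \emph{reduced foliated centralizer} is the quotient $G_c=G/\{\varphi^t:t\in\R\}$.
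\end{definition}

The main theorem of \cite{mit} concerns metrics with sectional curvatures in $(-4,-1]$. It states that if the subgroup of $C^\infty$ diffeomorphisms in $G$ is not discrete modulo the flow, then the curvature is constant. That paper asks whether, without pinching, one can conclude that $M$ is locally symmetric. Our first result gives a positive answer in a stronger form.

\begin{main}\label{riem}
Let $(M,g)$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n\geq2$ with negative sectional curvature, and let $G$ be the foliated centralizer of the geodesic flow on $S\tM$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(M,g)$ is locally symmetric;
\item[(ii)] $\pi_1(M)$ has infinite index in $G_c$;
\item[(iii)] $G_c$ is not discrete.
\end{enumerate}
\end{main}

The main implication, from (iii) to (i), comes from a theorem which makes no reference to a metric or to a boundary at infinity.

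\begin{main}\label{contact}
Let $\varphi^t$ be a $C^\infty$ contact Anosov flow on a closed connected manifold $V$, and let $\tV$ be a connected regular cover. If $G_c$ is not discrete, then the identity component of $G$ acts smoothly and transitively on $\tV$, and the bundles $E^s$ and $E^u$ are $C^\infty$.
\end{main}

By the classification of Benoist, Foulon and Labourie (Theorem \ref{bfl}), such a flow is a locally symmetric geodesic flow, up to finite covers, smooth conjugacy and a time change given by a closed $1$-form. Theorem \ref{contact} applies in particular to every Anosov geodesic flow of a Riemannian or Finsler metric on a closed manifold.

\begin{remark}
The contact hypothesis cannot be dropped. Take an Anosov diffeomorphism of the $2$-torus whose splitting is not smooth. Its suspension is topologically conjugate to that of a linear map, so the translations of $\R^2$ make $G_c$ non-discrete on the universal cover.
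\end{remark}

\subsection{Hidden Symmetries}
In analogy with the hidden isometries of Farb and Weinberger \cite{fw2}, Mitsutani asked whether a strictly $\frac14$-pinched manifold must have constant curvature if the geodesic flows of its finite covers have infinitely many centralizer elements, modulo the flow, which are not lifts from smaller covers. The finite index statement in Theorem \ref{riem} answers this, again without pinching.

\begin{corollary}\label{hidden}
Let $M$ be as in Theorem \ref{riem}, with $n\geq3$, and not locally symmetric. There are finite covers $M_1,\dots,M_k$ of $M$ and homeomorphisms $\psi_i$ of $SM_i$, commuting with the geodesic flow, with the following property. Every homeomorphism commuting with the geodesic flow of a connected finite cover of $M$ is, after composition with some $\varphi^t$, a lift of one of the $\psi_i$.
\end{corollary}

We do not settle the further question of \cite{mit}, whether every centralizer element comes from an isometry. We also do not know whether discreteness of $G_c$ implies finite index for every contact Anosov flow.

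\subsection{The Lie Group Structure}
When $E^s$ and $E^u$ are $C^1$, the smooth elements of $G$ preserve the Kanai connection, and this is how \cite{mit} shows that they form a Lie group. In general the splitting is only H\"older and that connection is not available. Nevertheless we have:

\begin{main}\label{lie}
For every $C^\infty$ contact Anosov flow on a closed connected manifold and every connected regular cover, $G$ is a finite-dimensional Lie group. The action of its identity component $G_0$ on $\tV$ is $C^\infty$.
\end{main}

For geodesic flows, $G_c$ acts on $\partial\tM$ preserving the cross ratio. In the study of such boundary actions, the obstacle has been to exclude non-discrete totally disconnected groups, which is a case of the Hilbert--Smith conjecture. Mj \cite{mj} did so under a bound on the Hausdorff dimension of the boundary. Hao \cite{hao} obtained related characterizations of locally symmetric metrics, conditional on the conjecture in the closed case. A proof of the conjecture was recently announced in \cite{hs}. We do not use it. It would replace Corollary \ref{nss} below, but it does not give local compactness of $G$, smoothness of the action, or Theorem \ref{contact}.

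\subsection{Outline of the Proof}
In place of a connection we use the temporal function, or cross ratio \cite{otal}. It was used to control conjugacies of contact flows with $C^1$ splitting by Feldman--Ornstein \cite{fo}, Hamenst\"adt \cite{ham} and Gogolev--Rodriguez Hertz \cite{grh,grh2}. In Section \ref{sec:lie} it gives local compactness of $G$. We then use generating functions of the Legendrian leaves to show that squaring an element of $G$ near the identity doubles its displacement, up to a higher order error. This takes the place of differentiability in the approach of Bochner and Montgomery \cite{bm}, and it proves Theorem \ref{lie}.

In Section \ref{sec:hom} we regard the Lie algebra of $G$ as a flat bundle over $V$. As in \cite{fw}, we treat the radical and the semisimple part separately. A distortion estimate shows that the radical is $\R X$. The semisimple part yields an invariant exact $2$-form, and an integration argument from \cite{bfl} shows that this form is non-degenerate, which forces transitivity. The boundary at infinity appears only in Section \ref{sec:index}, where we prove Theorem \ref{riem}.

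\section{Preliminaries}\label{sec:prel}

We collect the results that we quote and set up two kinds of local coordinates. The letter $C$ denotes a positive constant which may change from line to line.

\subsection{Transformation Groups and Regularity}
A topological group has \textit{no small subgroups} if some neighborhood of the identity contains no non-trivial subgroup.

\begin{theorem}[Gleason--Yamabe, see \cite{mz}]\label{gy}
A locally compact Hausdorff group with no small subgroups is a Lie group.
\end{theorem}

\begin{theorem}[Journ\'e \cite{journe}]\label{journe}
Consider two continuous transverse foliations of complementary dimensions with uniformly $C^\infty$ leaves. A continuous function which is $C^\infty$ along the leaves of both, with locally uniform bounds on the leafwise derivatives of each order, is $C^\infty$.
\end{theorem}

We also use the interpolation inequality on a Euclidean ball:
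\begin{equation}\label{interp}
\|v\|_{C^l}\leq C_{k}\|v\|_{C^0}^{1-l/k}\|v\|_{C^k}^{l/k}\qquad(0<l<k).
\end{equation}

\subsection{Contact Anosov Flows}
We fix a Riemannian metric on $V$ and put $\omega=d\lambda$. The following facts are standard; see \cite{fh}.

The bundles $E^s$ and $E^u$ are complementary Lagrangian subbundles of $(\ker\lambda,\omega)$. They are H\"older continuous, with an exponent $\alpha$ which we take in $(0,\frac14]$. The foliations $W^s,W^u$ and their saturations $W^{cs},W^{cu}$ by the flow have uniformly $C^\infty$ leaves. Any two nearby points $p,q$ are joined by a stable arc, a flow arc and an unstable arc, each of length $O(\dist(p,q))$.

The flow preserves the volume $\lambda\wedge\omega^m$. Hence it is topologically transitive on $V$, its periodic points are dense, and every leaf of $W^{cs}$ or $W^{cu}$ is dense in $V$. Replacing $\lambda$ by $-\lambda$ reverses time and exchanges $W^s$ with $W^u$, without changing $G$.

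A leaf meets a foliation chart in countably many plaques. So a connected subset of a leaf which is contained in the chart lies in one plaque. We use this often without comment. It implies that $G$ is closed in the homeomorphism group of $\tV$.

\begin{theorem}\label{bfl}
Suppose that $E^s$ and $E^u$ are $C^\infty$.
\begin{enumerate}
\item[(a)] \cite{bfl} There is a closed $1$-form $\vartheta$ on $V$ with $1+\vartheta(X)>0$ such that the flow of $X/(1+\vartheta(X))$ is, up to finite covers, $C^\infty$ conjugate to the geodesic flow of a closed locally symmetric space of negative curvature.
\item[(b)] If $\varphi^t$ is the geodesic flow of a closed negatively curved manifold $M^n$, then $M$ is locally symmetric \textup{(\cite{bfl} with \cite{bcg} for $n\geq3$, and \cite{ghys} for $n=2$)}.
\end{enumerate}
\end{theorem}

\subsection{Jet Charts}
By Darboux's theorem and a linear symplectic change of variables, every point of $\tV$ is the origin of smooth coordinates $(x,y,z)\in\R^m\times\R^m\times\R$ in which
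\[
\lambda=dz-y\cdot dx,\qquad X=\partial_z,\qquad \omega=\textstyle\sum_i dx_i\wedge dy_i,
\]
and in which $E^s(0)$ is the $x$-space and $E^u(0)$ is the $y$-space. We call this a \textit{jet chart}, and write $B_s$ for the closed coordinate ball of radius $s$ about $0$.

Stable leaves are Legendrian. So for suitable $0<r\ll\rho\ll1$, the stable plaque through $q\in B_{3r}$ is
\[
\{(x,\nabla S_q(x),S_q(x)):|x|<\rho\}
\]
for a \textit{generating function} $S_q$ which depends only on the plaque and satisfies
\[
\|\nabla^2S_q\|\leq\tfrac12,\qquad \|S_q\|_{C^k}\leq C_k\quad\text{for all }k.
\]
The matrix $A(q)=\nabla^2S_q(x(q))$ is the slope of $E^s(q)$, so it is $\alpha$-H\"older in $q$. In the \textit{dual coordinates} $(y,-x,z-x\cdot y)$ the form $\lambda$ has the same expression, and we arrange that the same statements hold there for unstable plaques.

Let $q=(x,y,z)$ and $q'=q+(\xi,\eta,\zeta)$ lie in $B_{3r}$, with $|q'-q|\leq\delta$. Put $u=S_{q'}-S_q$. Expanding $S_{q'}$ and $\nabla S_{q'}$ about $x+\xi$ gives
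\begin{equation}\label{taylor}
\begin{aligned}
u(x)&=\zeta-y\cdot\xi+O(\delta^2),\\
\nabla u(x)&=\eta-\nabla^2S_{q'}(x)\,\xi+O(\delta^2),
\end{aligned}
\end{equation}
with constants depending only on the chart. The quantity $\zeta-y\cdot\xi$ is $\lambda_q(q'-q)$. Computed in the dual coordinates, it changes only by $-\xi\cdot\eta=O(\delta^2)$.

\subsection{Boxes and the Cross Ratio}
By the local product structure, every point lies in an arbitrarily small \textit{box}. This is an open set with continuous coordinates $(a,b,t)\in D\times D\times I$, where $D\subset\R^m$ is a ball and $I$ is an interval, such that:
\begin{itemize}
\item the flow is translation in $t$;
\item stable plaques are given by fixing $b$ and $t$;
\item unstable plaques are given by fixing $a$ and $t-c(a,b)$, where $c$ is a continuous function, small compared with $I$.
\end{itemize}
A \textit{cell} is a subset of the box with non-empty interior which is a product of two closed balls and a closed interval.

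If $\psi\in G$ maps a cell into the box, then on that cell
\begin{equation}\label{form}
\psi(a,b,t)=(fa,\bar fb,t+\tau(b))
\end{equation}
for some continuous $f,\bar f,\tau$. Since $\psi$ also preserves $W^u$,
\begin{equation}\label{tau}
c(fa,\bar fb)-c(a,b)-\tau(b)\quad\text{is independent of }b.
\end{equation}
Therefore $\psi$ preserves the \textit{cross ratio}
\[
[a,a';b,b']=c(a,b)-c(a',b)-c(a,b')+c(a',b').
\]
The contact condition makes the cross ratio non-degenerate, even though $c$ need not be differentiable.

\begin{lemma}\label{nondeg}
If $[a,a';b,b']=0$ for all $a,a'$ in a non-empty open subset of $D$, then $b=b'$. The same holds with the roles of $(a,a')$ and $(b,b')$ exchanged.
\end{lemma}

\begin{proof}
By time reversal it is enough to prove the first statement. Suppose that $b\neq b'$ and that $c(a,b')-c(a,b)$ is constant for $a$ in a ball. Then sliding along unstable plaques defines a continuous map $H$, without fixed points, from an open piece of a stable leaf into a stable leaf.

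For large $T$, the map $H_T=\varphi^{-T}H\varphi^T$ is defined on a stable disc of radius $1$. It moves points along unstable leaves by a positive distance which is at most $\eps_T$, where $\eps_T\to0$. After applying deck transformations and passing to a sequence $T\to\infty$, we may assume that the centers of these discs converge to the origin of a jet chart. Then $H_T$ maps the part of one stable plaque lying over $\{|x|\leq r\}$ into another. Let $u$ be the difference of their generating functions.

For $q=(x,y,z)$ in this part, write $H_Tq-q=(\xi,\eta,\zeta)$ and let $\delta>0$ be the norm of this vector. The points $q$ and $H_Tq$ lie on one unstable plaque, so $|\xi|\leq\frac12|\eta|$ and $\zeta-y\cdot\xi=O(\delta^2)$. For large $T$, \eqref{taylor} gives $|u(x)|\leq C\delta^2$ and $|\nabla u(x)|\geq\delta/C$. Thus on $\{|x|\leq r\}$,
\[
\nabla u\neq0,\qquad |u|\leq C|\nabla u|^2,\qquad |u|\leq C\eps_T^2,
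\]
with $C$ independent of $T$.

Changing the sign of $u$ if necessary, assume $u(0)\geq0$. Along the unit speed gradient line of $u$ starting at $0$, the function $\sqrt u$ grows at rate at least $1/(2\sqrt C)$. After time $r$ we get $u\geq r^2/(4C)$, which is impossible for large $T$.
\end{proof}

\section{Theorem \ref{lie}: Lie Structure of the Foliated Centralizer}\label{sec:lie}

\subsection{Local Compactness}
We first show that an element of $G$ is controlled by its restriction to any open set.

\begin{lemma}\label{propagate}
If $\psi_j\in G$ converge to the identity uniformly on some non-empty open set, then $\psi_j\to\id$ in $G$. In particular, an element of $G$ which fixes a non-empty open set pointwise is the identity.
\end{lemma}

\begin{proof}
Let $O$ be the open set of points near which the convergence is uniform. Since $\tV$ is connected, it suffices to show that $O$ is closed. Given a point of $\overline O$, choose a cell $Q_1$ containing it in its interior, and a cell $Q_0\subset Q_1\cap O$. The sets $Q_s=(1-s)Q_0+sQ_1$, for $s\in[0,1]$, form a continuous increasing family of cells.

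Suppose the convergence is not uniform on $Q_1$. Then for some $\eps>0$, smaller than the distance from $Q_1$ to the complement of the box, and along a subsequence, there are $s_j$ with
\[
\max_{q\in Q_{s_j}}\dist(\psi_jq,q)=\eps.
\]
On $Q_{s_j}$ the map $\psi_j$ has the form \eqref{form}, with data $f_j,\bar f_j,\tau_j$. Let the maximum be attained at $q_j=(a_j,b_j,t_j)$. We may assume that $q_j\to(a,b,t)$ and $\psi_jq_j\to(a',b',t')$.

Take $a_*$ in the first factor of $Q_0$, and $b_*,b_{**}$ in the second. Passing to the limit in
\[
[f_ja_j,f_ja_*;\bar f_jb_*,\bar f_jb_{**}]=[a_j,a_*;b_*,b_{**}]
\]
gives $[a,a';b_*,b_{**}]=0$. So $a=a'$ by Lemma \ref{nondeg}, and in the same way $b=b'$. Now \eqref{tau}, applied with $a_*$, gives $\tau_j(b_j)-\tau_j(b_*)\to0$. Since $\tau_j(b_*)\to0$, we get $t=t'$. This contradicts $\dist(\psi_jq_j,q_j)=\eps$.
\end{proof}

\begin{proposition}\label{lc}
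The group $G$ is locally compact.
\end{proposition}

\begin{proof}
Choose cells $Q_1\subset Q_2\subset Q_3$ in a box, and $\eps>0$, such that the $2\eps$-neighborhoods of $Q_1,Q_2,Q_3$ lie in $Q_2$, in $Q_3$ and in the box, respectively. Let $\cN$ be the set of $\psi\in G$ such that $\psi$ and $\psi^{-1}$ move the points of $Q_3$ by at most $\eps$. This is a closed symmetric neighborhood of the identity. As $G$ is metrizable, it suffices to show that $\cN$ is sequentially compact.

We claim that $\cN$ is equicontinuous on $Q_2$. Let $\psi_j\in\cN$, written on $Q_3$ as in \eqref{form}. Suppose $a_j,a_j'$ lie in the first factor of $Q_2$, with $|a_j-a_j'|\to0$, $f_ja_j\to a$ and $f_ja_j'\to a'$. Since $\psi_j(Q_3)\supset Q_2$, any $b,b'$ in the second factor of $Q_2$ can be written as $\bar f_jb_j,\bar f_jb_j'$. By uniform continuity of $c$,
\[
[a,a';b,b']=\lim_j\,[a_j,a_j';b_j,b_j']=0.
\]
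So $a=a'$ by Lemma \ref{nondeg}. This proves equicontinuity of the maps $f$. The same argument applies to the maps $\bar f$, and then \eqref{tau} gives equicontinuity of the functions $\tau$.

By the Arzel\`a--Ascoli theorem, any sequence in $\cN$ has a subsequence $\psi_j$ such that $\psi_j$ and $\psi_j^{-1}$ converge uniformly on $Q_2$. Then $\psi_k^{-1}\psi_j$ and $\psi_j\psi_k^{-1}$ tend to the identity uniformly on $Q_1$ as $j,k\to\infty$. By Lemma \ref{propagate} they tend to the identity in $G$.

Let $K\subset\tV$ be compact. Writing $\psi_j=\psi_k(\psi_k^{-1}\psi_j)$ with $k$ large and fixed, we see that all the sets $\psi_j(K)$ lie in one compact set. Writing $\psi_j=(\psi_j\psi_k^{-1})\psi_k$, we then see that $(\psi_j)$ is uniformly Cauchy on $K$. The same holds for the inverses. So $\psi_j$ converges to a homeomorphism, which lies in $\cN$.
\end{proof}

\subsection{Doubling of Displacements}
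Fix a jet chart. The next estimate is the key step in the proof of Theorem \ref{lie}.

\begin{proposition}\label{double}
There are $C,\delta_*>0$ with the following property. Let $\psi\in G$, $p\in B_{2r}$ and $0<\delta\leq\delta_*$, and suppose that $|\psi q-q|\leq\delta$ whenever $|q-p|\leq\delta^{1/3}$. Then
\[
|\psi^2p-2\psi p+p|\leq C\delta^{1+\alpha}.
\]
\end{proposition}

\begin{proof}
Write $\psi q-q=(\xi(q),\eta(q),\zeta(q))$, and put
\[
h=\zeta-y\cdot\xi,\qquad w=\eta-A\xi,\qquad \ell=\delta^{3/4}.
\]
We will recover $w$ from difference quotients of $h$ at scale $\ell$. All points used below are within $O(\delta^{1/2})$ of $p$, so the hypothesis applies to them if $\delta_*$ is small.

\textit{Step 1: expansion of $h$ along stable plaques.} Let $q$ be within $O(\ell)$ of $p$, and put $x=x(q)$ and $u=S_{\psi q}-S_q$. The map $\psi$ sends the nearby part of the plaque of $q$ into the plaque of $\psi q$. So \eqref{taylor} applies, with the same $u$, at every point $q'$ of this part. It gives $h(q')=u(x')+O(\delta^2)$ and $|\nabla u(x')|=O(\delta)$, where $x'=x(q')$ and $|x'-x|\leq2\delta^{1/2}$.

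The third derivatives of $u$ are bounded. Taking difference quotients of $\nabla u$ at scale $\delta^{1/2}$, we get $\|\nabla^2u(x')\|=O(\delta^{1/2})$ for $|x'-x|\leq\delta^{1/2}$. The second line of \eqref{taylor} now reads $\nabla u(x)=w(q)+O(\delta^{3/2})$. Since $\ell^2\delta^{1/2}=\delta^2$, Taylor's formula gives
\begin{equation}\label{hexp}
h(q')-h(q)=w(q)\cdot(x'-x)+O(\delta^2)
\end{equation}
for $q'$ on the stable plaque of $q$ with $|x'-x|=O(\ell)$.

\textit{Step 2: a Lipschitz bound for $h$, up to $O(\delta^2)$.} Since $w=O(\delta)$, \eqref{hexp} implies
\begin{equation}\label{hlip}
|h(q')-h(q)|\leq C\delta\,(\delta+|q'-q|)
\end{equation}
along stable plaques. Using the dual coordinates, which change $h$ by $O(\delta^2)$, we get the same bound along unstable plaques. Also, $h$ is constant along flow lines because $\psi$ commutes with translation in $z$. Joining points by stable, flow and unstable arcs, we obtain \eqref{hlip} for all $q,q'$ within $O(\ell)$ of $p$.

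\textit{Step 3: comparison of $p$ and $q=\psi p$.} Let $e\in\R^m$ be a unit vector. Let $p_e$ be the point of the stable plaque of $p$ lying over $x(p)+\ell e$, and define $q_e$ likewise. Then
\[
p_e=p+\ell\,\big(e,\,A(p)e,\,y(p)\cdot e\big)+O(\ell^2),
\]
and similarly for $q_e$. As $|q-p|\leq\delta$, $\ell^2\leq\delta$ and $A$ is H\"older, we have $|q_e-p_e|=O(\delta+\ell\delta^\alpha)$. By \eqref{hexp} and \eqref{hlip},
\[
\begin{aligned}
\ell\,|(w(q)-w(p))\cdot e|&\leq|h(q_e)-h(p_e)|+|h(q)-h(p)|+O(\delta^2)\\
&=O(\delta^2+\ell\delta^{1+\alpha}).
\end{aligned}
\]
Write $\Delta$ for the value at $q$ minus the value at $p$. Since $\alpha\leq\frac14$, we have shown that $\Delta w=O(\delta^{1+\alpha})$. As $\|A\|\leq\frac12$ and $\Delta A=O(\delta^\alpha)$, it follows that
\[
|\Delta\eta|\leq\tfrac12|\Delta\xi|+O(\delta^{1+\alpha}).
\]
The dual coordinates give the same inequality with $\xi$ and $\eta$ exchanged. Hence $\Delta\xi$ and $\Delta\eta$ are $O(\delta^{1+\alpha})$. By \eqref{hlip}, so is $\Delta\zeta=\Delta h+\Delta(y\cdot\xi)$. Finally, $\Delta(\xi,\eta,\zeta)=\psi^2p-2\psi p+p$.
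\end{proof}

\begin{lemma}\label{iterate}
There are $C,\delta_0>0$ with the following property. Let $\cH_0\supset\cH_1\supset\cdots$ be subsets of $G$ such that $\psi^2\in\cH_j$ whenever $\psi\in\cH_{j+1}$. If the elements of $\cH_0$ move the points of $B_{2r}$ by at most $\delta_0$, then those of $\cH_j$ move the points of $B_r$ by at most $C2^{-j}$.
\end{lemma}

\begin{proof}
With $C$ as in Proposition \ref{double}, put $r_0=2r$ and
\[
\delta_{j+1}=\tfrac12\delta_j(1+C\delta_j^\alpha),\qquad r_{j+1}=r_j-\delta_j^{1/3}.
\]
If $\delta_0$ is small, then $\delta_{j+1}\leq\frac34\delta_j$, all $r_j$ exceed $r$, and $2^j\delta_j$ is bounded. Suppose inductively that $\cH_j$ moves the points of $B_{r_j}$ by at most $\delta_j$. For $\psi\in\cH_{j+1}$ and $p\in B_{r_{j+1}}$, the proposition gives
\[
2|\psi p-p|\leq|\psi^2p-p|+C\delta_j^{1+\alpha}\leq2\delta_{j+1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{nss}
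The group $G$ has no small subgroups.
\end{corollary}

\begin{proof}
Let $\cH$ be a subgroup which moves the points of $B_{2r}$ by at most $\delta_0$. Lemma \ref{iterate}, with $\cH_j=\cH$ for all $j$, shows that $\cH$ fixes $B_r$ pointwise. By Lemma \ref{propagate}, $\cH$ is trivial.
\end{proof}

\subsection{One-Parameter Subgroups}

\begin{proposition}\label{onepar}
Every continuous one-parameter subgroup $(\psi_s)$ of $G$ is the flow of a $C^\infty$ vector field.
\end{proposition}

\begin{proof}
We work in a jet chart. Apply Lemma \ref{iterate} to $\cH_j=\{\psi_s:|s|\leq2^{-j-j_0}\}$ with $j_0$ large. This gives $|\psi_sp-p|\leq C|s|$ for $p\in B_r$ and small $s$.

Put $Y_j(p)=2^j(\psi_{2^{-j}}p-p)$. By Proposition \ref{double}, $|Y_{j+1}-Y_j|\leq C2^{-j\alpha}$ on $B_{r/2}$ for large $j$. So $Y_j$ converges there to a continuous field $Y$, with $|Y_j-Y|\leq C2^{-j\alpha}$. For $p\in B_{r/4}$ and small dyadic $s>0$, we let $j\to\infty$ in the identity
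\[
\psi_sp-p=\sum_{0\leq i<2^js}2^{-j}Y_j(\psi_{i2^{-j}}p)
\]
and obtain $\psi_sp-p=\int_0^sY(\psi_{s'}p)\,ds'$. Hence the orbits of $(\psi_s)$ are $C^1$ with velocity $Y$. In particular, $Y$ does not depend on the chart and is invariant under $\varphi^t$. It remains to show that $Y$ is smooth. Put $h=\lambda(Y)$.

Let $p\in B_{r/8}$, and consider the part of its stable plaque lying over $\{|x-x(p)|\leq r/8\}$. Regard the restriction of $h$ to it as a function of $x$, and put
\[
v_j=2^j\big(S_{\psi_{2^{-j}}p}-S_p\big).
\]
By \eqref{taylor} and the uniform bounds on generating functions,
\[
\|v_j-h\|_{C^0}\leq C2^{-j\alpha},\qquad \|v_j\|_{C^k}\leq C_k2^j\quad\text{for every }k.
\]
Given $l$, choose $k$ so large that $\alpha(1-l/k)>l/k$. By \eqref{interp}, $\|v_{j+1}-v_j\|_{C^l}$ decays geometrically. So $v_j\to h$ in every $C^l$, with bounds independent of $p$.

Thus $h$ is uniformly smooth along $W^s$. By the dual coordinates it is uniformly smooth along $W^u$, and it is constant along the flow. Theorem \ref{journe}, applied to $W^{cs}$ and $W^u$, shows that $h$ is $C^\infty$.

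In the limit, the second line of \eqref{taylor} says that the gradient in $x$ of the restriction of $h$ to a stable plaque is $dy(Y)-A\,dx(Y)$. This means that $dh=-\omega(Y,\cdot)$ on $E^s$. The same holds on $E^u$, and both sides vanish on $X$. Since $\lambda$ is a contact form, the equations $\lambda(Y)=h$ and $\omega(Y,\cdot)=-dh$ determine $Y$ and show that it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
By Proposition \ref{lc}, Corollary \ref{nss} and Theorem \ref{gy}, $G$ is a Lie group. In canonical coordinates of the second kind, its action is a composition of finitely many one-parameter subgroups. These are smooth flows by Proposition \ref{onepar}. So the action is smooth near the identity of $G$, and hence on $G_0\times\tV$.
\end{proof}

\section{Homogeneity: Proof of Theorem \ref{contact}}\label{sec:hom}

Let $\fg$ be the finite-dimensional Lie algebra of smooth vector fields generating the action of $G_0$, and write $\exp(Y)$ for the time-one map of $Y\in\fg$. The field $X$ is central in $\fg$, and $\Gamma$ acts on $\fg$ by push-forward, fixing $X$.

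The group $G_0$ preserves $X$, $E^s$ and $E^u$, and hence $\lambda$. With $h_Y=\lambda(Y)$, Cartan's formula gives
\begin{equation}\label{ham}
dh_Y=-\omega(Y,\cdot),\qquad h_{[Y,Z]}=Yh_Z=\omega(Y,Z)\qquad(Y,Z\in\fg).
\end{equation}
We decompose $Y=Y^s+h_YX+Y^u$ along the Anosov splitting. Each summand is invariant under $\varphi^t$. If $Y^s$ and $Y^u$ vanish identically, then $h_Y$ is constant and $Y\in\R X$.

We will use the following observation:
\begin{equation}\label{leaf}
\text{if $Y\in\fg$ and $Y(p)\in E^s$, then $\exp(Y)$ preserves $W^s(p)$.}
\end{equation}
Indeed, the curve $\exp(sY)p$, for $0\leq s\leq1$, is everywhere tangent to $E^s$. Its length is contracted to zero by the flow, so it lies in $W^s(p)$.

\subsection{The Flat Bundle}
Choose a smooth Euclidean metric on the flat bundle $(\tV\times\fg)/\Gamma$ over $V$. This is a family of norms $|\cdot|_p$ on $\fg$ with $|\gamma_*Y|_{\gamma p}=|Y|_p$ for $\gamma\in\Gamma$. We use the same symbol for dual norms. Since $V$ is compact, $|\cdot|_p$ and $|\cdot|_q$ are uniformly comparable when $\dist(p,q)\leq1$. For the same reason,
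\begin{equation}\label{small}
\dist(\exp(Z)q,q)\leq C|Z|_q,\qquad \|(D_q\exp(Z))^{\pm1}\|\leq C\qquad\text{if }|Z|_q\leq1.
\end{equation}

For a $\Gamma$-invariant subalgebra $\fa\subset\fg$, put $\fa(p)=\{Y(p):Y\in\fa\}$ and
\[
\fa^{cs}_p=\{Y\in\fa:Y^u(p)=0\},\qquad \fa^{cu}_p=\{Y\in\fa:Y^s(p)=0\}.
\]

\begin{lemma}\label{flat}
The following statements hold, as do those obtained by reversing time.
\begin{enumerate}
\item[(a)] The space $\fa^{cs}_p$ is a subalgebra. It is constant along leaves of $W^{cs}$, has the same dimension for all $p$, and varies continuously with $p$.
\item[(b)] The norm $\|Y^u(p)\|$ is uniformly comparable to the $|\cdot|_p$-distance from $Y\in\fa$ to $\fa^{cs}_p$.
\item[(c)] If $\theta\in\fa^*$ vanishes on $\fa^{cs}_p$, then $|\theta|_{\varphi^tp}\leq Ce^{-\chi t}|\theta|_p$ for $t\geq0$.
\item[(d)] We have $\fa^{cs}_p+\fa^{cu}_p=\fa$. If $X\in\fa$, then $\fa(p)$ has constant dimension and contains $Y^s(p)$ and $Y^u(p)$ for all $Y\in\fa$.
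\end{enumerate}
\end{lemma}

\begin{proof}
If $Y^u(p)=0$, apply \eqref{leaf} to the multiples of $Y-h_Y(p)X$. This shows that $Y$ is tangent to the whole leaf $W^{cs}(p)$. So $\fa^{cs}_p$ is the subalgebra of fields in $\fa$ tangent to that leaf.

The set where the linear map $Y\mapsto Y^u(p)$ has maximal rank is non-empty, open, $\Gamma$-invariant and saturated by $W^{cs}$. Every leaf of $W^{cs}$ is dense in $V$, so this set is all of $\tV$. This proves (a), and (b) follows by compactness of $V$.

For $\theta$ as in (c), parts (a) and (b) show that $|\theta|_{\varphi^tp}$ is uniformly comparable to
\[
\sup\big\{|\theta(Y)|\,/\,\|D\varphi^tY^u(p)\| : Y\in\fa\setminus\fa^{cs}_p\big\}.
\]
This proves (c). Likewise, the norm of a non-zero functional vanishing on $\fa^{cu}_p$ grows exponentially along the forward orbit. So no non-zero functional vanishes on both subspaces, and their sum is $\fa$.

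Finally, write $Y=Y_1+Y_2$ with $Y_1\in\fa^{cs}_p$ and $Y_2\in\fa^{cu}_p$. Then $Y_1(p)=Y^s(p)$ and $Y_2(p)=Y^u(p)$ modulo $X$. Together with (a), this gives the rest of (d).
\end{proof}

\subsection{The Radical}

\begin{proposition}\label{radical}
Let $\fa\subset\fg$ be a $\Gamma$-invariant subalgebra with $X\in\fa$ and $[\fa,\fa]\subset\R X$. Then $\fa=\R X$.
\end{proposition}

\begin{proof}
For $Y,U\in\fa$, \eqref{ham} shows that $\omega(Y,U)$ is a constant function and that $[Y,U]=\omega(Y,U)X$. The Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{bch}
\exp(Y-U)=\varphi^{-\omega(Y,U)/2}\circ\exp(Y)\circ\exp(-U).
\end{equation}
Also $\exp(U)_*Y-Y\in\R X$, so the field $Y^u$ is invariant under $\exp(U)$.

Suppose there is $Y\in\fa\setminus\R X$. After reversing time if necessary, $Y^u(p)\neq0$ for some $p$. By Lemma \ref{flat}(a), $Y^u$ does not vanish on $W^{cs}(p)$. By \eqref{ham}, $h_Y$ is not constant on $L=W^s(p)$. Fix a smooth path $\sigma:[0,1]\to L$ with $h_Y(\sigma(0))\neq h_Y(\sigma(1))$.

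We will slide this path along unstable leaves and estimate the resulting time shift in two ways. Let $T$ be large, and put $R=T^2$ and $q_v=\varphi^{-T}\sigma(v)$. All constants below are independent of $T$ and $v$.

\textit{Step 1: the time shift is at least of order $T^2$.} Let $Z_v\in\fa$ be the element of least $|\cdot|_{q_v}$-norm with $Z_v(q_v)=RY^u(q_v)$. By Lemma \ref{flat}(d) and compactness of $V$, it exists, depends continuously on $v$, and satisfies $|Z_v|_{q_v}\leq CRe^{-\chi T}$. Put $\hat q_v=\exp(Z_v)q_v$. By \eqref{small}, $\dist(\hat q_v,q_v)\to0$ uniformly as $T\to\infty$.

The field $U_v=RY-Z_v-Rh_Y(q_v)X$ belongs to $\fa$, and $U_v(q_v)=RY^s(q_v)$. By \eqref{leaf}, $\exp(-U_v)$ preserves the leaf $\varphi^{-T}L$. So the points
\[
p_v=\exp(RY)\exp(-U_v)q_v
\]
form a continuous path in the stable leaf $\exp(RY)\varphi^{-T}L$. We evaluate the constant $\omega(RY,U_v)$ at $q_v$ and use flow invariance. Then \eqref{bch} gives $\hat q_v=\varphi^{t(v)}p_v$, where
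\[
t(v)=-R\,h_Y(\sigma(v))-\tfrac12R^2\,\omega(Y^u,Y^s)(\sigma(v)).
\]
Thus $t(1)-t(0)$ is a fixed non-constant polynomial in $R$. For large $T$,
\begin{equation}\label{lower}
|t(1)-t(0)|\geq T^2/C.
\end{equation}

\textit{Step 2: the time shift is $O(T)$.} Put $F=\log\|Y^u\|$. The invariance of $Y^u$ and \eqref{small} give
\[
F(\hat q_v)=F(q_v)+O(1)=O(T).
\]
By Lemma \ref{flat}(a) and (b), $F$ is finite on the leaf of $W^{cs}$ containing the points $\hat q_v$. Moreover, its values at two points of this leaf at stable distance at most $1$ differ by a uniformly bounded amount.

Cover $V$ by finitely many boxes whose stable plaques have diameter at most $1$, and lift them to $\tV$. The path $q_v$ has length at most $Ce^{CT}$, and $\hat q_v$ is uniformly close to it. So there are $0=v_0<\dots<v_N=1$, with $N\leq Ce^{CT}$, such that each arc $\{\hat q_v:v_i\leq v\leq v_{i+1}\}$ lies in one box.

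Along such an arc the box coordinate $b$ is constant. The box coordinate $t$ differs from $t(v)$ by a constant, because $p_v$ stays in one stable leaf. Hence $\varphi^{t(v_i)}p_{v_i}$ and $\varphi^{t(v_i)}p_{v_{i+1}}$ lie in one stable plaque.

Put $t^*=\max_it(v_i)+KT$, where $K$ is a large constant. The stable distance between $\varphi^{t^*}p_{v_i}$ and $\varphi^{t^*}p_{v_{i+1}}$ is at most $Ce^{-\chi KT}\leq1/N$. So the numbers $F(\varphi^{t^*}p_{v_i})$ all lie within $O(1)$ of one another. For an index at which $t(v_i)$ is maximal, this number is $F(\varphi^{KT}\hat q_{v_i})=O(T)$. Therefore, for every $i$,
\[
\chi\,(t^*-t(v_i))-C\leq F(\varphi^{t^*}p_{v_i})-F(\hat q_{v_i})=O(T).
\]
Taking $i=0$ and $i=N$ gives $|t(1)-t(0)|=O(T)$, which contradicts \eqref{lower}.
\end{proof}

\begin{corollary}\label{levi}
We have $\fg=\R X\oplus\fs$, where $\fs=[\fg,\fg]$ is semisimple or zero.
\end{corollary}

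\begin{proof}
Suppose that $\fg/\R X$ has a non-zero radical. The last non-zero term of its derived series is a $\Gamma$-invariant abelian ideal, whose preimage in $\fg$ contradicts Proposition \ref{radical}. So the radical of $\fg$ is the central line $\R X$, and Levi's theorem applies.
\end{proof}

\subsection{The Moment Map}
Assume from now on that $G_c$ is not discrete. Then $\fs\neq0$, since otherwise the flow would be the open subgroup $G_0$. Let $\langle\cdot,\cdot\rangle$ be the Killing form of $\fs$. Orthogonal complements below refer to this form. Define a smooth map $\mu:\tV\to\fs$ by
\[
\langle\mu(p),Y\rangle=h_Y(p)\qquad(Y\in\fs).
\]
It is constant along the flow, and $\mu(\psi p)=\psi_*\mu(p)$ for $\psi$ in $G_0$ or in $\Gamma$. Put
\[
\fh_p=\fs^{cs}_p\cap\fs^{cu}_p=\{Y\in\fs:Y(p)\in\R X\}.
\]
From \eqref{ham} we get
\begin{equation}\label{dmu}
\im d\mu_p=\fh_p^\perp,\qquad d\mu_p(Z(p))=[\mu(p),Z]\quad(Z\in\fs).
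\end{equation}
In particular $\fh_p\subset\ker\ad\mu(p)$, and $\mu$ has constant rank by Lemma \ref{flat}.

\begin{lemma}\label{moment}
For every $p\in\tV$, the element $\mu(p)$ is semisimple, $\fh_p=\ker\ad\mu(p)$, and
\begin{equation}\label{span}
T_p\tV=\fs(p)+\ker d\mu_p.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $p$ projects to a periodic point. Then $\psi=\gamma\varphi^T$ fixes $p$ for some $\gamma\in\Gamma$ and $T>0$. Let $\fs_\nu$ be the sum of the real generalized eigenspaces of the automorphism $\psi_*$ for the eigenvalues of modulus $e^\nu$. These spaces form a grading of $\fs$. Derivations of $\fs$ are inner, so there is a semisimple element $H$ such that $\ad H$ acts on each $\fs_\nu$ as multiplication by $\nu$. Thus $\fs_0=\ker\ad H$ contains a Cartan subalgebra.

Evaluation at $p$ intertwines $\psi_*$ with $D_p\psi$, which has no eigenvalue of modulus one on $E^s\oplus E^u$. Hence $\fs_0\subset\fh_p$. So $\mu(p)$ centralizes a Cartan subalgebra. It therefore belongs to that subalgebra and is semisimple.

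The characteristic polynomial of $\ad\mu(p)$ is invariant under $\Gamma$ and under the flow, so it is constant by transitivity. Let $P$ be its square-free part. The identity $P(\ad\mu(p))=0$ holds above periodic points, and hence everywhere. So $\mu(p)$ is semisimple for all $p$.

Let $v\in T_p\tV$. By semisimplicity, $d\mu_p(v)=U+[\mu(p),Z]$ for some $Z\in\fs$ and some $U$ commuting with $\mu(p)$. By \eqref{dmu}, $d\mu_p(v-Z(p))=U$. Differentiating $P(\ad\mu)=0$ in the direction $v-Z(p)$ gives
\[
P'(\ad\mu(p))\,\ad U=0.
\]
The first factor is invertible, so $U=0$. This proves \eqref{span} and shows that $\im d\mu_p=[\mu(p),\fs]$. Taking orthogonal complements gives $\fh_p=\ker\ad\mu(p)$.
\end{proof}

In view of \eqref{span}, it remains to show that $\ker d\mu_p=\R X$.

\begin{lemma}\label{beta}
There is a smooth $1$-form $\beta$ on $V$ such that $\int_V\beta(X)\,\lambda\wedge\omega^m\neq0$ and, on $\tV$, $d\beta(v,\cdot)=0$ for all $v\in\ker d\mu$.
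\end{lemma}

\begin{proof}
Put $\fn^-_p=(\fs^{cs}_p)^\perp$ and $\fn^+_p=(\fs^{cu}_p)^\perp$. By Lemma \ref{moment}, $\fs=\fh_p\oplus\fh_p^\perp$. With Lemma \ref{flat}(d) this gives
\[
\fs=\fn^-_p\oplus\fh_p\oplus\fn^+_p.
\]
This decomposition is continuous in $p$ and equivariant under $G_0$ and $\Gamma$. The bundles $\fn^\pm$ are not both zero, since $\fs\not\subset\R X$. After reversing time if necessary, $\fn^-\neq0$. Let $\Pi(p)$ be the projection onto $\fn^-_p$ along the other two summands.

We claim that $\Pi$ is smooth and that $d\Pi$ vanishes on $\ker d\mu$. A fiber $\Sigma=\mu^{-1}(\mu_0)$ is a submanifold with tangent bundle $\ker d\mu$. Fix a Cartan subalgebra containing $\mu_0$. By Lemma \ref{moment}, it is contained in the subalgebras $\fs^{cs}_q$ and $\fs^{cu}_q$ for all $q\in\Sigma$. Only finitely many subalgebras contain a given Cartan subalgebra, because complex root spaces are one-dimensional. By continuity, $\Pi$ is locally constant on $\Sigma$.

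It follows that $\Pi(\psi q)=\psi_*\Pi(q)\psi_*^{-1}$ is a smooth function of $(\psi,q)\in G_0\times\Sigma$. By \eqref{span}, the map $(\psi,q)\mapsto\psi q$ is a submersion. This proves the claim.

Thus $\fn^-$ descends to a smooth bundle over $V$, with the connection $\nabla=\Pi\circ d$. The line bundle $(\det\fn^-)^{\otimes2}$ has a smooth unit section $\mathbf e$. Define $\beta$ by $\nabla\mathbf e=\beta\otimes\mathbf e$. The curvature formula for a projected connection gives
\[
d\beta=2\tr(\Pi\,d\Pi\wedge d\Pi),
\]
so $d\beta(v,\cdot)=0$ for $v\in\ker d\mu$.

Along a flow line $\Pi$ is constant, so the parallel sections of $\fn^-$ are the constant ones. The Killing form is $\Gamma$-invariant and identifies $\fn^-_p$ with the annihilator of $\fs^{cs}_p$. By Lemma \ref{flat}(c), these sections decay at a uniform exponential rate. The parallel transport of $\mathbf e(p)$ for time $t$ has norm $\exp(-\int_0^t\beta(X)(\varphi^sp)\,ds)$. Hence
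\[
\int_0^t\beta(X)(\varphi^sp)\,ds\geq\chi t-C\qquad(p\in V,\ t\geq0).
\]
Integrating over $V$ for large $t$ shows that $\beta(X)$ has positive mean.
\end{proof}

The argument for the next lemma comes from \cite{bfl}. It does not need any regularity of the splitting.

\begin{lemma}\label{stokes}
Let $\beta$ be a smooth $1$-form on $V$ with $d\beta(X,\cdot)=0$, and let $\kappa$ be the mean of $\beta(X)$ with respect to $\lambda\wedge\omega^m$. Then $(d\beta)^m=\kappa^m\omega^m$.
\end{lemma}

\begin{proof}
Put $\theta=\beta-\kappa\lambda$ and $\Omega=d\theta$. The forms $\Omega^j\wedge\omega^{m-j}$ are flow-invariant and are annihilated by $X$. By transitivity they equal $c_j\omega^m$ for constants $c_j$. For $1\leq j\leq m$, Stokes' theorem gives
\[
\begin{aligned}
c_j\int_V\lambda\wedge\omega^m&=\int_V\lambda\wedge d\theta\wedge\Omega^{j-1}\wedge\omega^{m-j}
=\int_V\theta\wedge\Omega^{j-1}\wedge\omega^{m-j+1}\\
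&=c_{j-1}\int_V\theta(X)\,\lambda\wedge\omega^m=0.
\end{aligned}
\]
So $c_j=0$ for $j\geq1$. The lemma follows by expanding $(\Omega+\kappa\omega)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
Since $X\in\ker d\mu$, Lemma \ref{stokes} applies to the form of Lemma \ref{beta}, with $\kappa\neq0$. So the kernel of $d\beta$ is exactly $\R X$, and hence $\ker d\mu=\R X$. By \eqref{span}, $\fg(p)=T_p\tV$ for all $p$. All orbits of $G_0$ are therefore open, and $G_0$ is transitive because $\tV$ is connected. The bundles $E^s$ and $E^u$ are invariant under a smooth transitive action, so they are $C^\infty$.
\end{proof}

\section{Finite Index: Proof of Theorem \ref{riem}}\label{sec:index}

Now let $\tV=S\tM$ and $\Gamma=\pi_1(M)$. Fix $o\in\tM$. For $b\in\partial\tM$, let $\mathcal B_b$ be the Busemann function of $b$ which vanishes at $o$. The Hopf coordinates of a unit vector are $(a,b,t)$, where $a\neq b$ are the backward and forward endpoints of its geodesic and $t$ is the value of $-\mathcal B_b$ at its footpoint.

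Let $c(a,b)$ be the constant value of $-\mathcal B_a-\mathcal B_b$ on this geodesic, which is twice the Gromov product at $o$. The function $c$ is continuous, symmetric and non-negative, and $c(a,b)\to\infty$ exactly when $(a,b)$ approaches the diagonal. The flow and the two foliations are described as in a box, but now globally. The flip $v\mapsto-v$ is the map $(a,b,t)\mapsto(b,a,c(a,b)-t)$.

Each $\psi\in G$ therefore satisfies \eqref{form} and \eqref{tau} on all of $S\tM$, with $f$ and $\bar f$ homeomorphisms of $\partial\tM$. The map $f\times\bar f$ permutes the pairs of distinct points, so $f=\bar f$. Thus
\[
c(fa,fb)-c(a,b)=\tau'(a)+\tau(b)
\]
for some function $\tau'$. By symmetry of $c$, the difference $\tau-\tau'$ is constant. Composing $\psi$ with $\varphi^s$ replaces $(\tau,\tau')$ by $(\tau+s,\tau'-s)$, so for exactly one $s$ we obtain
\begin{equation}\label{mob}
c(fa,fb)=c(a,b)+\tau(a)+\tau(b)\qquad(a\neq b).
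\end{equation}
Equation \eqref{mob} says that $\psi$ commutes with the flip. Hence $G=\{\varphi^t\}\times G'$, where $G'\cong G_c$ is the subgroup commuting with the flip. It contains the differentials of all isometries of $\tM$, and in particular it contains $\Gamma$.

\begin{lemma}\label{cocompact}
For every sequence $\psi_j\in G'$ there are $\gamma_j\in\Gamma$ such that $\gamma_j\psi_j$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Fix distinct points $e_1,e_2,e_3\in\partial\tM$. The group $\Gamma$ acts cocompactly on triples of distinct boundary points. After multiplying on the left by elements of $\Gamma$ and passing to a subsequence, we may assume that the points $f_je_i$ converge to three distinct points. Applying \eqref{mob} to the three pairs of the $e_i$ shows that each sequence $\tau_j(e_i)$ converges. For $a\neq e_i$ we have
\begin{equation}\label{tauj}
\tau_j(a)=c(f_ja,f_je_i)-c(a,e_i)-\tau_j(e_i).
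\end{equation}

Fix a metric on $\partial\tM$ and a small $\eps>0$. Any point $a$ is $\eps$-close to at most one $e_i$, and $f_ja$ is $\eps$-close to at most one $f_je_i$. Using a remaining index in \eqref{tauj}, we see that the functions $\tau_j$ are uniformly bounded.

By \eqref{mob}, $|c(f_ja,f_jb)-c(a,b)|\leq C$. So the maps $f_j$ and $f_j^{-1}$ are equicontinuous, and along a subsequence $f_j$ converges uniformly to a homeomorphism. By \eqref{tauj}, $\tau_j$ then converges uniformly as well. Hence $\psi_j$ converges in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riem}]
If $M$ is locally symmetric, then the isometry group of $\tM$ is uncountable and embeds in $G'$. So (i) implies (ii).

If (ii) holds, choose $\psi_j\in G'$ in pairwise distinct cosets $\Gamma\psi_j$. Lemma \ref{cocompact} produces a convergent sequence of pairwise distinct elements of $G_c$, which gives (iii).

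If (iii) holds, the Anosov splitting is $C^\infty$ by Theorem \ref{contact}. Then (i) follows from Theorem \ref{bfl}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{hidden}]
By Theorem \ref{riem}, $\Gamma$ has finite index in $G'$. So it contains a subgroup $\Gamma_0$ which is normal and of finite index in $G'$.

Let $\Lambda\subset\Gamma$ have finite index, and consider a homeomorphism of $S\tM/\Lambda$ commuting with the flow. It is uniformly continuous, as is its inverse, so it preserves $W^s$ and $W^u$. Since $n\geq3$, the manifold $S\tM$ is simply connected, and the homeomorphism lifts to an element $\psi\in G$ which normalizes $\Lambda$. After composing with a flow map, $\psi\in G'$.

Then $\psi$ normalizes $\Lambda\Gamma_0$, so it descends to $S\tM/(\Lambda\Gamma_0)$. The induced map depends only on the group $\Lambda\Gamma_0$, which lies between $\Gamma_0$ and $\Gamma$, and on the coset $\psi\Gamma_0\in G'/\Gamma_0$. There are finitely many choices for each.
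\end{proof}

\end{document}
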